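\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\AtBeginDocument{\def\vec#1{\boldsymbol{#1}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
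\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[Locally soluble fibres over toric bases]{On counting everywhere locally soluble fibres\\ over toric bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formula of Mitankin, Sch\"afer, Schindler and Wilsch for the number of everywhere locally soluble fibres in families over a toric base, and we correct its leading constant. The count is smoothed and then evaluated by one change of variables, which is read off from the fan.
\end{abstract}

\subjclass[2020]{11D45 (11P21, 14G05, 14M25)}

\maketitle

\section{Introduction}

A variety over $\QQ$ can have a rational point only if it has a point over every completion of $\QQ$. One is thus led to ask how many members of a given family pass this local test. For diagonal conics, Serre \cite{Ser90} gave an upper bound, Hooley \cite{Hoo93} and Guo \cite{Guo95} matching lower bounds, and Loughran, Rome and Sofos \cite{LRS} an asymptotic formula. Families over anisotropic tori were studied by Loughran \cite{Lou18}, and fibrations over split toric varieties by Huang \cite{Hua}.

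Conjectures of Loughran and Smeets \cite{LS16} and of Loughran, Rome and Sofos \cite{LRS} describe the answer geometrically. Under suitable hypotheses, the number of everywhere locally soluble fibres of anticanonical height at most $B$ should have order $B(\log B)^{\rho-1-\Delta}$, where $\rho$ is the Picard rank of the base and $\Delta$ measures the non-split fibres. Mitankin, Sch\"afer, Schindler and Wilsch \cite[Thm.~1.2]{MSSW} recently obtained asymptotic formulas of this shape for a class of families over split toric varieties. The purpose of this article is to prove their theorem by a short direct argument. The argument also computes the leading constant, and shows that a factor is missing from the constant printed in \cite{MSSW}; see Remark~\ref{rem:constant}.

\subsection{Local solubility over toric bases}
Throughout, $X$ is a smooth, projective, split toric variety over $\QQ$, with dimension $n$, Picard rank $\rho$, fan $\Sigma$, open orbit $U$ and toric model $\mathfrak X$ over $\ZZ$. Following \cite{PS25,MSSW}, we sort the invariant prime divisors by their classes. Write $\Dc\subset\Pic X$ for the set of these classes and $D_{d,1},\dots,D_{d,a_d}$ for the divisors of class $d$, so that $-K=\sum_d a_d\,d$. The set $\Jc$ of pairs $(d,j)$ indexes both the rays of $\Sigma$ and the Cox coordinates $\vec x=(\vec x_d)_{d\in\Dc}$, where $\vec x_d=(x_{d,1},\dots,x_{d,a_d})$.

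\begin{construction}[{\cite[Constr.~1.1]{MSSW}}]\label{constr}
For each $d$ in a subset $\Ic\subseteq\Dc$, choose a form $f_d$ in $m_d$ new variables whose coefficients are rational linear forms in $\vec x_d$. The equations $f_d=0$ define a subscheme $Y$ of $X\times\prod_{d\in\Ic}\PP^{m_d-1}$, with projection $\pi\colon Y\to X$.

Call $\vec x_d\in(\ZZ\setminus\{0\})^{a_d}$ \emph{soluble} if $d\notin\Ic$, or if the equation $f_d=0$ determined by $\vec x_d$ has a non-trivial solution in every completion of $\QQ$. Let $N_d(B)$ count the soluble $\vec x_d$ of supremum norm $\norm{\vec x_d}\le B$. We require that
\begin{equation}\label{eq:input}
N_d(B)=B^{a_d}(1+\log B)^{-\Delta_d}\bigl(c_d+O((1+\log B)^{-\delta})\bigr)\qquad(B\ge1)
\end{equation}
with $c_d>0$, $\Delta_d\ge0$ and $0<\delta\le1$. For $d\notin\Ic$ this holds with $c_d=2^{a_d}$ and $\Delta_d=0$. Put $\vec\Delta=(\Delta_d)_d$ and $\Delta=\sum_d\Delta_d$.
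\end{construction}

We recall the parametrization by the universal torsor and the toric height from \cite[\S\S8--11]{Sal98}. A vector $\vec x\in(\ZZ\setminus\{0\})^{\Jc}$ is \emph{primitive} if, for every prime $p$, the rays $\nu\in\Jc$ with $p\mid x_\nu$ span a cone of $\Sigma$. Each point of $U(\QQ)$ has exactly $2^\rho$ primitive coordinate vectors. A maximal cone $\sigma\in\Sigma^{\max}$ gives a chart $U_\sigma\cong\mathbb A^n$, obtained by normalizing $x_\nu=1$ for $\nu\notin\sigma$, and a unique anticanonical divisor $-K(\sigma)$ supported on the $D_\nu$ with $\nu\notin\sigma$. The unit cubes $[-1,1]^n$ of these charts tile $X(\RR)$. A point with primitive coordinates $\vec x$ in the cube of $U_\sigma$ has anticanonical height
\[
H(\vec x)=|\vec x^{-K(\sigma)}|.
\]
The real Tamagawa measure is Lebesgue measure on each cube, so its total mass is $\omega_\infty=2^n|\Sigma^{\max}|$. If all $-K(\sigma)$ are effective, as is presupposed in \cite{MSSW}, then $H$ equals the height $\max_\sigma|\vec x^{-K(\sigma)}|$ used there (Lemma~\ref{lem:polar}). We shall not need this condition.

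Let $V=\Hom(\Pic X,\RR)$, and write $y_d=y(d)$ for $y\in V$. The set
\[
F=\{u\in V: u(-K)=1,\ u_d\ge0\text{ for all }d\in\Dc\}
\]
is a polytope. Intersecting with the $(n-1)$-st power of an ample class gives an element of $V$ that is positive on $\Dc$. Hence $\dim F=\rho-1$, and every $u_d$ is positive on the relative interior of $F$. Let $\mathrm dy$ be the Lebesgue measure for which $\Hom(\Pic X,\ZZ)$ has covolume $1$, and define $\mathrm du$ on $F$ by $\mathrm dy=r^{\rho-1}\dd r\dd u$ for $y=ru$. Peyre's constant is $\alpha(X)=\int_F\mathrm du$. We put
\[
\alpha_{\vec\Delta}(X)=\int_F\prod_{d\in\Dc}u_d^{-\Delta_d}\dd u,
\qquad
\tau=\prod_p\Bigl(1-\frac1p\Bigr)^{\rho}\,\frac{|\mathfrak X(\FF_p)|}{p^n},
\]
and call $-\vec\Delta$ \emph{of convergent type} if $\alpha_{\vec\Delta}(X)$ is finite. This agrees with the definition in \cite{MSSW}, since the maximal face used there is $\Fc=\{(a_du_d)_d:u\in F\}$ (Remark~\ref{rem:face}).

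\begin{theorem}\label{thm:main}
Let $\pi\colon Y\to X$ be as in Construction~\ref{constr}, and suppose that $-\vec\Delta$ is of convergent type. Then there is $\varepsilon>0$ such that the counting function
\[
N(B)=\sharp\{x\in U(\QQ):Y_x(\mathbb A_\QQ)\ne\emptyset,\ H(x)\le B\}
\]
satisfies
\[
N(B)=cB(\log B)^{\rho-1-\Delta}+O\bigl(B(\log B)^{\rho-1-\Delta-\varepsilon}\bigr)
\]
for $B\ge2$, with
\[
c=\frac{\alpha_{\vec\Delta}(X)}{2^{n+\rho}}\,\omega_\infty\,\tau\prod_{d\in\Dc}c_d .
\]
\end{theorem}

\begin{remark}\label{rem:constant}
In \cite[Thm.~1.2]{MSSW}, where $\rho\ge2$, the constant has $\alpha(X)\prod_da_d^{\Delta_d}$ in place of $\alpha_{\vec\Delta}(X)$. It must be multiplied by
\[
\kappa=\text{the mean value of }\prod_{d\in\Dc}t_d^{-\Delta_d}\text{ over }\vec t\in\Fc .
\]
As $\sum_dt_d=1$ on $\Fc$, we have $\kappa>1$ whenever $\Delta>0$ and $\rho\ge2$. The factor is lost in the last step of \cite[\S3.1]{MSSW}: a constant $c_\Pc$, which by \cite[Thm.~2.18]{MSSW} depends on $\vec\Delta$, is there determined from the case $\vec\Delta=\vec0$. The order of magnitude and the error term are not affected. Section~\ref{sec:examples} contains an explicit family with $\kappa\ne1$.
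\end{remark}

\subsection{Comparison with the hyperbola method}
The proof in \cite{MSSW} extends the hyperbola methods of Blomer and Br\"udern \cite{BB18}, Pieropan and Schindler \cite{PS24} and Sch\"afer \cite{Sch25}. A grid of short boxes turns the count into an integral over a polytope. That integral is evaluated simplex by simplex, using preliminary upper bounds, volume estimates for boundary layers, H\"older's inequality and repeated integration by parts. The constant is then identified through Manin's conjecture for $X$.

We need none of these steps. We keep the short boxes, but average over all their positions. This classical smoothing device traps $2^\rho N(B)$ between two values of one integral. The integral is computed in polar coordinates on the torsor, in which the height is the radial variable and the main term is a product of a radial and an angular factor. One elementary estimate, \eqref{eq:shift} below, controls the remaining coordinates and the M\"obius inversion at once.

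Several ingredients are borrowed. The decomposition of the real torsor by maximal cones and the M\"obius function are due to Salberger \cite{Sal98}. Our coordinate $y$ is the multi-height in the sense of Peyre, which appears with the measure $e^{y(-K)}\dd y$ in work of Bongiorno \cite{Bon1,Bon2}; the passage to the anticanonical height in \cite{Bon2} relies on \cite{PS24}. Lemmas~\ref{lem:classes} and~\ref{lem:open} are versions of \cite[Lem.~3.1]{MSSW} and \cite[Prop.~2.3, Rem.~2.4]{MSSW}, and the proofs given here are variants of theirs.

Sections~\ref{sec:polar} and~\ref{sec:count} contain the complete proof of Theorem~\ref{thm:main}. The hyperbola method of \cite{MSSW} has other uses, so in Section~\ref{sec:hyperbola} we show that it too has a short proof along the same lines. That section is not needed for Theorem~\ref{thm:main}.

\subsection{Notation and conventions}
We write $\vec t^{\vec\ell}=\prod_it_i^{\ell_i}$ and $t_{\min}=\min_it_i$. For $y\in V$ these symbols refer to the vector $(y_d)_{d\in\Dc}$. Implicit constants may depend on the data of Construction~\ref{constr}, but never on the smoothing parameter $h$.

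Let $v_\nu\in\ZZ^n$ be the primitive generator of the ray $\nu$. We use the exact sequence \cite[Thm.~4.2.1]{CLS}
\begin{equation}\label{eq:exact}
0\to\Hom(\ZZ^n,\ZZ)\to\ZZ^{\Jc}\to\Pic X\to0,
\end{equation}
whose first map is $m\mapsto(m(v_\nu))_\nu$. Since $X$ is smooth, the classes of the $D_\nu$ with $\nu\notin\sigma$ form a basis of $\Pic X$ for each $\sigma\in\Sigma^{\max}$.

\section{Polar coordinates on the torsor}\label{sec:polar}

We first check that the fan respects the grouping of rays into classes. Call $T\subseteq\Dc$ \emph{admissible} if the set of all rays $(d,j)$ with $d\in T$ spans a cone of $\Sigma$.

\begin{lemma}\label{lem:classes}
A set $I\subseteq\Jc$ spans a cone of $\Sigma$ if and only if the set
$T(I)=\{d:(d,j)\in I\text{ for all }j\}$ is admissible.
\end{lemma}

\begin{proof}
The condition is necessary because $\Sigma$ is simplicial. For the converse, start with the rays whose class is in $T(I)$ and add the other elements of $I$ one at a time. Let $\sigma_0$ be the cone obtained so far and $(d,j)$ the next element, and choose $(d,k)\notin I$. By \eqref{eq:exact}, some linear form $m$ is $1$ on $v_{d,j}$, is $-1$ on $v_{d,k}$, and vanishes on all other generators, hence on $\sigma_0$. Take $v$ in the relative interior of $\sigma_0$. As $\Sigma$ is complete, for small $t>0$ the point $v+tv_{d,j}$ lies in a cone containing $\sigma_0$. Since $m$ is positive at this point, that cone also contains the ray $(d,j)$.
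\end{proof}

The role of the unit sphere will be played by the union of cubes
\[
S=\bigcup_{\sigma\in\Sigma^{\max}}S_\sigma,\qquad
S_\sigma=\{\vec z\in(0,1]^{\Jc}:z_\nu=1\text{ for }\nu\notin\sigma\}.
\]
We give each cube its $n$-dimensional Lebesgue measure $\mathrm d\vec z$. Distinct cubes meet in null sets, so $S$ has measure $|\Sigma^{\max}|$. For $y\in V$, let $e^y\vec z$ be the vector with entries $e^{y_d}z_{d,j}$.

\begin{lemma}\label{lem:polar}
Every $\vec\xi\in\RR_{>0}^{\Jc}$ is uniquely of the form $e^y\vec z$ with $y\in V$ and $\vec z\in S$. These coordinates have the following properties.
\begin{enumerate}[label=\normalfont(\roman*), leftmargin=*]
\item $\mathrm d\vec\xi=e^{y(-K)}\dd y\dd\vec z$.
\item $y$ is a Lipschitz function of the vector $(\log\norm{\vec\xi_d})_{d\in\Dc}$.
\item If $\vec\xi=(|x_\nu|)_\nu$ with $\vec x$ primitive, then $e^{y(-K)}=H(\vec x)$. If all $-K(\sigma)$ are effective, then $e^{y(-K)}=\max_\sigma\vec\xi^{-K(\sigma)}$ for every $\vec\xi$.
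\end{enumerate}
\end{lemma}

\begin{proof}
By the dual of \eqref{eq:exact}, there is a (necessarily unique) $y$ with $\vec\xi=e^y\vec z$ if and only if
\[
\sum_\nu(-\log z_\nu)\,v_\nu=\sum_\nu(-\log\xi_\nu)\,v_\nu .
\]
The condition $\vec z\in S$ says that the coefficients on the left are non-negative and supported on the rays of a cone. As $\Sigma$ is complete and simplicial, every vector in $\RR^n$ has exactly one such representation. This proves existence and uniqueness. It also shows that $\log\vec z$, and hence $y$, is a continuous piecewise linear function of $\log\vec\xi$.

On $V\times S_\sigma$, the functions $\log\xi_{d,j}=y_d$ with $(d,j)\notin\sigma$ are unimodular coordinates on $V$, while $\log\xi_{d,j}=y_d+\log z_{d,j}$ for $(d,j)\in\sigma$. Therefore
$\prod_\nu\mathrm d\xi_\nu/\xi_\nu=\mathrm dy\prod_{\nu\in\sigma}\mathrm dz_\nu/z_\nu$.
Multiplying by $\prod_\nu\xi_\nu=e^{y(-K)}\prod_{\nu\in\sigma}z_\nu$ gives (i).

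By Lemma~\ref{lem:classes}, a positive vector $\vec z$ lies in $S$ if and only if all $\norm{\vec z_d}\le1$ and $\{d:\norm{\vec z_d}<1\}$ is admissible. Since $y$ is characterized by $e^{-y}\vec\xi\in S$, it is unchanged when each $\xi_{d,j}$ is replaced by $\norm{\vec\xi_d}$. Together with piecewise linearity, this gives (ii).

Finally, $\vec\xi^{-K(\sigma)}=e^{y(-K)}\vec z^{-K(\sigma)}$. The last factor equals $1$ if $\vec z\in S_\sigma$, that is, if the point lies in the unit cube of $U_\sigma$. It is at most $1$ if $-K(\sigma)$ is effective. This gives (iii).
\end{proof}

We extend the height by setting $H(\vec\xi)=e^{y(-K)}$. From $\norm{\vec\xi_d}\le e^{y_d}$ we get
\begin{equation}\label{eq:lower}
H(\vec\xi)\ge\prod_d\norm{\vec\xi_d}^{a_d},
\end{equation}
with equality if and only if $\norm{\vec\xi_d}=e^{y_d}$ for all $d$. In particular, $N(B)$ is finite.

\begin{remark}\label{rem:face}
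The polytope of \cite[\S1.1]{MSSW} consists of the non-negative vectors $\vec t=(a_d\log\norm{\vec\xi_d})_d$ with $\log H(\vec\xi)\le1$. By \eqref{eq:lower}, the maximum of $\sum_dt_d$ on it is $1$, and it is attained exactly on $\Fc=\{(a_du_d)_d:u\in F\}$.
\end{remark}

The saving in the error term comes from the next lemma.

\begin{lemma}\label{lem:open}
Let $\beta_1,\dots,\beta_m$ be affine functions that are positive on the relative interior of a polytope $Q$, and let $\vec\ell\in\RR^m$. If $\vec\beta^{\vec\ell}$ is integrable on $Q$, then so is $\vec\beta^{\vec\ell}\beta_{\min}^{-\epsilon}$ for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
As $\beta_{\min}^{-\epsilon}\le\sum_i\beta_i^{-\epsilon}$, it is enough to show that integrability is an open condition on $\vec\ell$. We may check this on one simplex of the barycentric subdivision. Its vertices $b_0,\dots,b_k$ are the barycentres of faces $Q_0\subset\dots\subset Q_k=Q$, where $k=\dim Q$. If $\beta_i(b_j)=0$, then $\beta_i$ vanishes on $Q_j$. So there is an index $j(i)\le k$ such that $\beta_i(b_j)>0$ exactly for $j\ge j(i)$. Parametrize the simplex by $\vec w\in(0,1)^k$, requiring its barycentric coordinates to satisfy $\lambda_j+\dots+\lambda_k=w_1\cdots w_j$. Then $\beta_i\asymp w_1\cdots w_{j(i)}$, and the Jacobian is a constant times $\prod_jw_j^{k-j}$. The integral is thus finite if and only if the strict inequalities $k-j+\sum_{i:\,j(i)\ge j}\ell_i>-1$ hold for $1\le j\le k$.
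\end{proof}

\section{Families over toric bases}\label{sec:count}

Let $\Ac$ be the set of primitive vectors $\vec x$ for which every $\vec x_d$ is soluble. Then
\[
2^\rho N(B)=\sharp\{\vec x\in\Ac:H(\vec x)\le B\}.
\]

\subsection{Reduction to an integral}
For $0<h\le1$ and $\vec\xi\in\RR_{>0}^{\Jc}$, define
\[
\phi(\vec\xi)=\frac{\sharp\{\vec x\in\Ac:e^{-h}\norm{\vec\xi_d}<\norm{\vec x_d}\le\norm{\vec\xi_d}\text{ for all }d\}}{\prod_d\bigl(a_dh\norm{\vec\xi_d}^{a_d}\bigr)},
\]
and put
\[
W(L)=\int_{H(\vec\xi)\le e^L}\phi(\vec\xi)\dd\vec\xi .
\]

\begin{lemma}\label{lem:smooth}
There is $\gamma>0$, depending only on $X$, such that for all $L$,
\[
W(L-\gamma h)\le2^\rho N(e^L)\le W(L+\gamma h).
\]
\end{lemma}

\begin{proof}
For $b>0$, the integral of $\norm{\vec\zeta}^{-a}$ over $\{\vec\zeta\in\RR_{>0}^a:b\le\norm{\vec\zeta}<e^hb\}$ is $ah$. Hence $\phi$ is a sum of probability densities, one for each $\vec x\in\Ac$. The density belonging to $\vec x$ is supported where $\norm{\vec x_d}\le\norm{\vec\xi_d}<e^h\norm{\vec x_d}$ for all $d$. On this set $|\log H(\vec\xi)-\log H(\vec x)|\le\gamma h$, by Lemma~\ref{lem:polar}(ii) and (iii).
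\end{proof}

\subsection{M\"obius inversion}
We write $\vec\eta\mid\vec x$ if $\eta_d\mid x_{d,j}$ for all $(d,j)$.

\begin{lemma}\label{lem:mobius}
There is a function $\mu\colon\NN^{\Dc}\to\ZZ$ such that $\sum_{\vec\eta\mid\vec x}\mu(\vec\eta)$ is the indicator function of the primitive vectors in $(\ZZ\setminus\{0\})^{\Jc}$, and
\[
\sum_{\vec\eta}|\mu(\vec\eta)|\prod_d\eta_d^{1/4-a_d}<\infty,
\qquad
\sum_{\vec\eta}\mu(\vec\eta)\prod_d\eta_d^{-a_d}=\tau .
\]
\end{lemma}

\begin{proof}
Define integers $\mu_T$ for $T\subseteq\Dc$ by requiring that $\sum_{T'\subseteq T}\mu_{T'}$ be $1$ for admissible $T$ and $0$ otherwise; thus $\mu_\emptyset=1$. Put $\mu(\vec\eta)=\prod_p\mu_{\{d\,:\,p\mid\eta_d\}}$ if all $\eta_d$ are squarefree, and $\mu(\vec\eta)=0$ otherwise. The first assertion is then Lemma~\ref{lem:classes}, applied at each prime.

Both series are Euler products. Write $a(T)=\sum_{d\in T}a_d$. A single ray spans a cone, so $\mu_T=0$ if $a(T)=1$. The Euler factor of the first series is therefore at most $\sum_T|\mu_T|p^{-3a(T)/4}=1+O(p^{-3/2})$. That of the second is $\sum_T\mu_Tp^{-a(T)}$, the proportion of vectors in $\FF_p^{\Jc}$ whose vanishing coordinates span a cone. These vectors are the $\FF_p$-points of a $\mathbb G_{\mathrm m}^\rho$-torsor over $\mathfrak X$, so the proportion is $(p-1)^\rho|\mathfrak X(\FF_p)|/p^{n+\rho}$.
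\end{proof}

We can now evaluate $\phi$ pointwise. Put $s=|\Dc|$ and $C=\tau\prod_dc_d$.

\begin{lemma}\label{lem:density}
Let $0<\epsilon\le\delta$, $y\in V$ and $\vec z\in S$. If $y_{\min}<0$, then $\phi(e^y\vec z)=0$. If $y_{\min}>0$, then
\[
\phi(e^y\vec z)=y^{-\vec\Delta}\Bigl(C+O\Bigl((h+h^{-s}y_{\min}^{-\epsilon})\prod_d\norm{\vec z_d}^{-1/4}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\vec\xi=e^y\vec z$. If $y_d<0$, then $\norm{\vec\xi_d}<1$, which proves the first claim.

For the second, we show that, uniformly in $t>0$ and $q\ge1$,
\begin{equation}\label{eq:shift}
N_d(e^t/q)=(e^t/q)^{a_d}\,t^{-\Delta_d}\bigl(c_d+O(q^{1/4}(1+t)^{-\delta})\bigr).
\end{equation}
If $t\ge2(1+\log q)$, then $1+\log(e^t/q)=t(1+\vartheta)$ with $|\vartheta|\le(1+\log q)/t\le1/2$, and \eqref{eq:shift} follows from \eqref{eq:input}. Otherwise $q^{1/4}(1+t)^{-\delta}\gg(1+t)^{\Delta_d}$, and \eqref{eq:shift} follows from the trivial bound $N_d(B)\le(2B)^{a_d}$, valid for all $B>0$.

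Solubility of $\vec x_d$ is unchanged by scaling, because $f_d$ is linear in $\vec x_d$. Hence Lemma~\ref{lem:mobius} gives
\[
\phi(\vec\xi)=\sum_{\vec\eta}\mu(\vec\eta)\prod_d
\frac{N_d(\norm{\vec\xi_d}/\eta_d)-N_d(e^{-h}\norm{\vec\xi_d}/\eta_d)}{a_dh\norm{\vec\xi_d}^{a_d}} .
\]
Put $q_d=\eta_d/\norm{\vec z_d}\ge1$, and apply \eqref{eq:shift} with $t=y_d$ and $q\in\{q_d,e^hq_d\}$. Since $1-e^{-a_dh}=a_dh(1+O(h))$, the factor indexed by $d$ equals
\[
\eta_d^{-a_d}y_d^{-\Delta_d}\bigl(c_d+O(h+h^{-1}q_d^{1/4}(1+y_d)^{-\delta})\bigr).
\]
As $(1+y_d)^{-\delta}\le\min(1,y_{\min}^{-\epsilon})$, the product of these factors is
\[
y^{-\vec\Delta}\Bigl(\prod_d\eta_d^{-a_d}\Bigr)\Bigl(\prod_dc_d+O\Bigl((h+h^{-s}y_{\min}^{-\epsilon})\prod_dq_d^{1/4}\Bigr)\Bigr).
\]
We sum this against $\mu(\vec\eta)$, using the two series in Lemma~\ref{lem:mobius}.
\end{proof}

\subsection{The asymptotic formula}

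\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:open}, we can fix $0<\epsilon\le\delta$ such that $u^{-\vec\Delta}u_{\min}^{-\epsilon}$ is integrable on $F$. The function $\prod_d\norm{\vec z_d}^{-1/4}\le\prod_\nu z_\nu^{-1/4}$ is integrable on $S$. Moreover, $W(1)\le2^\rho N(e^{1+\gamma})\ll1$ by Lemma~\ref{lem:smooth}.

Let $L$ be large. We use Lemma~\ref{lem:polar}(i), substitute $y=ru$ with $u\in F$, and insert Lemma~\ref{lem:density}. Since $|\Sigma^{\max}|\,\alpha_{\vec\Delta}(X)\,C=2^\rho c$, this yields
\begin{align*}
W(L)&=W(1)+\int_1^Le^rr^{\rho-1}\int_F\int_S\phi(e^{ru}\vec z)\dd\vec z\dd u\dd r\\
&=O(1)+\int_1^Le^rr^{\rho-1-\Delta}\bigl(2^\rho c+O(h+h^{-s}r^{-\epsilon})\bigr)\dd r\\
&=e^LL^{\rho-1-\Delta}\bigl(2^\rho c+O(h+h^{-s}L^{-\epsilon})\bigr).
\end{align*}
The last step uses $\int_1^Le^rr^b\dd r=e^LL^b(1+O_b(1/L))$ for $b\in\RR$. Replacing $L$ by $L\pm\gamma h$ changes $e^LL^{\rho-1-\Delta}$ by a factor $1+O(h)$. By Lemma~\ref{lem:smooth}, the final expression is therefore also an estimate for $2^\rho N(e^L)$. Taking $L=\log B$ and $h=L^{-\varepsilon}$ with $\varepsilon=\epsilon/(s+1)$ proves the theorem.
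\end{proof}

\subsection{Examples}\label{sec:examples}
We compute the factor $\kappa$ of Remark~\ref{rem:constant} in two cases.

\subsubsection*{Products of projective spaces}
Here $\Fc$ is the simplex $\{\vec t\in\RR_{\ge0}^\rho:\sum_dt_d=1\}$. Convergent type means that all $\Delta_d<1$, and Dirichlet's integral gives
\[
\kappa=\frac{\Gamma(\rho)}{\Gamma(\rho-\Delta)}\prod_d\Gamma(1-\Delta_d).
\]

\subsubsection*{Conics over a blow-up}
Let $X$ be the Fano variety obtained by blowing up $\PP^4$ in an invariant plane. Then $\Dc$ consists of the hyperplane class $d_0$, the exceptional class $d_2$ and $d_1=d_0-d_2$, with $(a_{d_0},a_{d_1},a_{d_2})=(3,2,1)$. Take $\Ic=\{d_0\}$, and let $f_{d_0}$ be the diagonal ternary quadratic form with coefficients $\vec x_{d_0}$. Summing \cite[Thm.~1.1]{LRS} over the greatest common divisor of the coefficients gives \eqref{eq:input} with $\Delta_{d_0}=3/2$. The segment $F$ is given by $5u_{d_1}+4u_{d_2}=1$ with $u_{d_1},u_{d_2}\ge0$, and on it $t_{d_0}=3(u_{d_1}+u_{d_2})$ runs through $[3/5,3/4]$. So all hypotheses of \cite[Thm.~1.2]{MSSW} hold, and
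\[
\kappa=\frac{20}{3}\int_{3/5}^{3/4}t^{-3/2}\dd t=\frac{40(\sqrt5-2)}{3\sqrt3}=1.817\ldots
\]

\section{The hyperbola method}\label{sec:hyperbola}

In this independent section we reprove \cite[Thm.~2.5]{MSSW}, and the notation starts afresh. Fix $\vec\alpha\in\RR_{>0}^s$, $\vec\ell\in\RR^s$, $\vec\varpi_1,\dots,\vec\varpi_k\in\RR_{\ge0}^s$, $0<\delta\le1$ and $A>0$. Write $\langle\vec t\rangle=t_1+\dots+t_s$ and $\ell=\langle\vec\ell\rangle$. Suppose that
\[
\Pc=\Bigl\{\vec t\in\RR_{\ge0}^s:\sum_j\varpi_{ij}t_j/\alpha_j\le1\text{ for }1\le i\le k\Bigr\}
\]
is bounded. Let $a$ be the maximum of $\langle\vec t\rangle$ on $\Pc$, let $\Fc$ be the face on which it is attained, and put $d=\dim\Fc$. We assume that $\Fc$ lies in no coordinate hyperplane and that $\vec\ell$ is of convergent type, meaning that $\vec t^{\vec\ell}$ is integrable on $\Fc$. If $d=0$, the measure on $\Fc$ is the unit mass.

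For $\vec B\in\RR_{\ge1}^s$, put $M(\vec B)=\prod_iB_i^{\alpha_i}(1+\log B_i)^{\ell_i}$ and $E(\vec B)=(1+\log B_{\min})^{-\delta}$. Consider $f\colon\NN^s\to\mathbb C$ and constants $|c_f|\le C_f$ such that
\begin{equation}\label{eq:box}
\sum_{\vec x\le\vec B}f(\vec x)=M(\vec B)\bigl(c_f+O(C_fE(\vec B))\bigr).
\end{equation}
Unless $f\ge0$, we also require for $1<\theta\le2$ that
\begin{equation}\label{eq:abs}
\sum_{\vec B\le\vec x\le\theta\vec B}|f(\vec x)|\ll C_fM(\vec B)\bigl((\log\theta)^s+(\log\theta)^{-A}E(\vec B)\bigr).
\end{equation}
Implicit constants below depend on $f$ only through those in \eqref{eq:box} and \eqref{eq:abs}.

\begin{theorem}\label{thm:hyperbola}
Let $\Upsilon(B)$ be the sum of $f(\vec x)$ over all $\vec x\in\NN^s$ with $\max_i\vec x^{\vec\varpi_i}\le B$. There are $\varepsilon>0$ and a constant $c_\Pc$, the latter depending only on $\Pc$ and $\vec\ell$, such that for large $B$,
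\[
\Upsilon(B)=B^a(\log B)^{d+\ell}\bigl(c_fc_\Pc\,\vec\alpha^{-\vec\ell}+O(C_f(\log B)^{-\varepsilon})\bigr).
\]
\end{theorem}

Put $G_{\vec\ell}(\vec t)=e^{\langle\vec t\rangle}(\vec1+\vec t)^{\vec\ell}$. The substitution in the next proof takes the place of the polar coordinates.

\begin{lemma}\label{lem:laplace}
For each $\vec\ell$ of convergent type there are $c_\Pc$ and $\epsilon>0$ such that
\[
\int_{L\Pc}G_{\vec\ell}(\vec t)\dd\vec t=e^{aL}L^{d+\ell}\bigl(c_\Pc+O(L^{-\epsilon})\bigr)\qquad(L\ge1).
\]
\end{lemma}

\begin{proof}
Write the inequalities defining $\Pc$ as $\beta\ge0$, with $\beta$ affine of linear part $\beta'$. Call $\beta$ \emph{tight} if it vanishes on $\Fc$, and \emph{slack} otherwise. The coordinate functions are slack. Let $m$ be the minimum of the slack functions, and fix $\vec p$ in the relative interior of $\Fc$, so that $m(\vec p)>0$. Let $\Lambda$ be the affine hull of $\Fc$, let $\Lambda^\perp$ be the space of vectors orthogonal to it, and put
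\[
\Cc=\{\vec w\in\Lambda^\perp:\beta'(\vec w)\ge0\text{ for all tight }\beta\}.
\]
For small non-zero $\vec w\in\Cc$ we have $\vec p+\vec w\in\Pc\setminus\Fc$, so $\langle\vec w\rangle<0$. By compactness, $-\langle\vec w\rangle\gg\norm{\vec w}$ on the cone $\Cc$.

For a large constant $R_0\ge1$, we substitute
\[
\vec t=L\vec v+R(\vec v-\vec p)+\vec w,\qquad R=R_0(1+\norm{\vec w}),\qquad(\vec v,\vec w)\in\Lambda\times\Lambda^\perp .
\]
For fixed $\vec w$, this maps $\Lambda$ onto $L\Lambda+\vec w$ and multiplies lengths by $L+R$. So it is a bijection onto $\RR^s$, with $\mathrm d\vec t=(L+R)^d\dd\vec v\dd\vec w$ and $\langle\vec t\rangle=aL+\langle\vec w\rangle$. The condition $\beta(\vec t/L)\ge0$ becomes
\begin{equation}\label{eq:constraint}
(L+R)\beta(\vec v)\ge R\beta(\vec p)-\beta'(\vec w).
\end{equation}
For the tight $\beta$, these conditions say that $\vec w\in\Cc$. For slack $\beta$, the right-hand side is positive and $\asymp R$ once $R_0$ is large. Thus $\vec t\in L\Pc$ forces $\vec w\in\Cc$ and $Lm(\vec v)\gg LR/(L+R)\ge1/2$, and in particular $\vec v\in\Fc$.

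Let $b=d+\sum_i|\ell_i|$ and $0<\epsilon\le1$. We claim that for $\vec w\in\Cc$ and $m(\vec v)>0$,
\begin{equation}\label{eq:pointwise}
1_{L\Pc}(\vec t)\,(\vec1+\vec t)^{\vec\ell}(1+R/L)^d=(L\vec v)^{\vec\ell}\bigl(1+O(R^{b+1}(Lm(\vec v))^{-\epsilon})\bigr).
\end{equation}
Note that $1+t_i=Lv_i+O(R)$ and $m(\vec v)\le v_i\ll1$. If $Lm(\vec v)/R$ exceeds a large constant, then $\vec t\in L\Pc$ by \eqref{eq:constraint}, and \eqref{eq:pointwise} holds with the smaller relative error $O(R/(Lm(\vec v)))$. Otherwise $R(Lm(\vec v))^{-\epsilon}\gg1$, so it suffices to bound the left-hand side by $O(R^b(L\vec v)^{\vec\ell})$. We may suppose that $\vec t\in L\Pc$. Then $1+t_i$ and $Lv_i$ are both $\gg1$ and differ by $O(R)$, so each is $O(R)$ times the other. This proves the claim.

By Lemma~\ref{lem:open}, we can choose $\epsilon$ so that $\vec v^{\vec\ell}m(\vec v)^{-\epsilon}$ is integrable on $\Fc$. Multiplying \eqref{eq:pointwise} by $L^de^{aL+\langle\vec w\rangle}$ and integrating over $\Fc\times\Cc$ proves the lemma, with
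\[
c_\Pc=\int_{\Fc}\vec v^{\vec\ell}\dd\vec v\int_{\Cc}e^{\langle\vec w\rangle}\dd\vec w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbola}]
Let $h>0$ be small, $L=\log B$ and $\lambda(\vec x)=(\alpha_i\log x_i)_i$. Write $Q_{\vec x}$ for the cube $\lambda(\vec x)+[0,h)^s$. On $\RR_{\ge0}^s$, define
\[
\phi_f=h^{-s}\sum_{\vec x}f(\vec x)1_{Q_{\vec x}},\qquad G=G_{\vec\ell},\qquad G^*(\vec t)=G(\vec t)(1+t_{\min})^{-\delta}.
\]
For $\vec r\in\{0,1\}^s$ we have
\[
\sum_{\lambda(\vec x)\le\vec t-h\vec r}f(\vec x)=c_f\vec\alpha^{-\vec\ell}e^{-h\langle\vec r\rangle}G(\vec t)+O(C_fG^*(\vec t)).
\]
This follows from \eqref{eq:box} if $\vec t\ge h\vec r$. Otherwise the sum is empty and $G^*(\vec t)\asymp G(\vec t)$, so it holds trivially. Inclusion--exclusion over $\vec r$ gives the first of the estimates
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi_f&=c_f\vec\alpha^{-\vec\ell}G+O\bigl(C_f(hG+h^{-s}G^*)\bigr),\\
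\phi_{|f|}&\ll C_f(G+h^{-s-A}G^*).
\end{aligned}
\end{equation}
The second follows from the first if $f\ge0$. In the other case it follows from \eqref{eq:abs} with $B_i=\max(1,e^{(t_i-h)/\alpha_i})$ and $\theta=e^{h/\alpha_{\min}}$.

A vector $\vec x$ occurs in $\Upsilon(B)$ exactly when $\lambda(\vec x)\in L\Pc$. If it does, then $Q_{\vec x}\subseteq(L+\gamma h)\Pc$ with $\gamma=\max_i\sum_j\varpi_{ij}/\alpha_j$. If it does not, then $Q_{\vec x}$ misses $L\Pc$, since all $\varpi_{ij}\ge0$. Hence
\begin{equation}\label{eq:shell}
\Bigl|\Upsilon(B)-\int_{L\Pc}\phi_f\Bigr|\le\int_{(L+\gamma h)\Pc\setminus L\Pc}\phi_{|f|}.
\end{equation}
Take $\epsilon>0$ small. Then $G^*\le\sum_iG_{\vec\ell-\epsilon\vec e_i}$, where the $\vec e_i$ are the standard basis vectors, and each $\vec\ell-\epsilon\vec e_i$ is of convergent type by Lemma~\ref{lem:open}. Applying Lemma~\ref{lem:laplace} at $L+\gamma h$ and at $L$, we get
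\[
\int_{(L+\gamma h)\Pc}G^*\ll e^{aL}L^{d+\ell-\epsilon},\qquad
\int_{(L+\gamma h)\Pc\setminus L\Pc}G\ll e^{aL}L^{d+\ell}(h+L^{-\epsilon}).
\]
With \eqref{eq:phi}, \eqref{eq:shell} and Lemma~\ref{lem:laplace} for the main term, this gives
\[
\Upsilon(B)=e^{aL}L^{d+\ell}\bigl(c_fc_\Pc\,\vec\alpha^{-\vec\ell}+O(C_f(h+h^{-s-A}L^{-\epsilon}))\bigr).
\]
The choice $h=L^{-\varepsilon}$ with $\varepsilon=\epsilon/(s+A+1)$ completes the proof.
\end{proof}

\end{document}
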